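# The Capacity of Unsourced Multiple Access With Random User Activity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ngo, Lancho, Durisi, and Graell i Amat extended unsourced multiple access to a random number of active users. They gave an achievability bound on the misdetection (MD) and false-alarm (FA) probabilities and left a general converse open. We determine the exact MD–FA region of their Gaussian model in the limit of many users and large payloads, for every limiting distribution of the load. The converse is an area theorem, valid for all codes and at finite blocklength. It states that the per-user success probability, summed over the number of active users, is asymptotically at most the number of users that the sum capacity supports. Every nonincreasing curve with this area can be approached. The smallest error probability is therefore given by the least concave majorant of the distribution function of the load. We also solve a prioritized version of the problem under an average power constraint, in which each traffic class must be decoded up to its own load. There, orthogonal slicing is optimal among all codes at every signal-to-noise ratio. The proof rests on a new, sharp, dimension-free entropy inequality for Lévy processes in Gaussian noise.

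## I. Introduction

In unsourced multiple access [1], devices share one codebook and the receiver returns an unordered list of messages. Ngo *et al.* [2] made the number of active devices random and unknown, which creates a trade-off between MDs and FAs. They derived a random-coding bound and a converse for one family of random codes. They identified the characterization of the trade-off, and a converse for arbitrary codes, as the central difficulties.

The converses available since then treat each number of users separately. They are single-user list-decoding bounds, Fano-type bounds, or ensemble bounds [3], [4]. Asymptotic studies of random activity [5], [6] use models in which the number of active users, when large, concentrates around its mean. Recent strong and second-order converses [7], [8] concern a fixed number of users. None of these results describes the constraint that arises because *one* code must serve *all* loads. This constraint matters when traffic is bursty, for instance when an external event wakes many sensors at once.

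The closest earlier work is by Minero, Franceschetti, and Tse [9]. Their users have separate codebooks and send layered streams, and the set of active users determines which streams are decoded. They found the exact throughput for a deterministic channel and the Gaussian throughput to within one bit. Their converse gives the undecoded streams to the receiver and subtracts users successively. We borrow this idea. In the model of [2], however, the set of decoded users depends on the messages and on the noise, as it does in ALOHA.

Unsourced access with several traffic classes has been studied through particular schemes and achievability bounds [10], [11].

#### Contributions

1. We prove a finite-blocklength area theorem (Theorem 1), which yields a converse on MD and FA for arbitrary codes (Corollary 1).
2. We determine the asymptotic MD–FA region for every load distribution (Theorem 2).
3. We determine the minimum average power for any number of priority classes (Theorem 3). No superposition or structured code improves on orthogonal slices.
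4. We prove the entropy inequality needed for Theorem 3 (Theorem 4).

Theorems 2 and 3 are first-order results. Section V states what they leave open.

#### Paper Outline

Section II defines the model and Section III states the results. Section IV evaluates them, Section V discusses their scope, and Section VI concludes. All proofs are in the appendices.

#### Notation

Logarithms are natural, and $[N]=\{1,\dots,N\}$. The least concave majorant of a function $G$ on $[0,\infty)$ is $\widehat G$. We write $o_{\mathbb P}(K)$ for a quantity whose ratio to $K$ vanishes in probability. We set
$$\tau(p)=\ln(1+p)-\frac{p}{1+p}.$$

## II. Random-Access Channel

The receiver observes
$$Y=\sum_{i=1}^{K_{\rm a}}c(W_i)+Z,\qquad Z\sim\mathcal{CN}(0,I_n).$$
The messages $W_i$ are uniform on $[M]$. The messages, the noise, and the number $K_{\rm a}$ of active users are mutually independent.

**Definition 1 (Random-access code [2]).** A code consists of a codebook $c:[M]\to\mathbb C^n$ with $\|c(w)\|^2\le nP$ for all $w$, and a decoder that maps $Y$ to a list $\widehat{\mathcal W}\subset[M]$. Both may depend on an independent common random variable $U$. Let $\widetilde{\mathcal W}$ be the set of distinct transmitted messages. With the convention $0/0=0$,
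$$P_{\rm MD}=\mathbb E\frac{|\widetilde{\mathcal W}\setminus\widehat{\mathcal W}|}{|\widetilde{\mathcal W}|},\qquad P_{\rm FA}=\mathbb E\frac{|\widehat{\mathcal W}\setminus\widetilde{\mathcal W}|}{|\widehat{\mathcal W}|}.$$

**Definition 2 (Massive regime).** The parameters are indexed by a nominal number of users $K\to\infty$, and
$$\ell=\ln\frac MK\to\infty,\qquad \frac{K\ell}{n}\to S\in(0,\infty),\qquad \frac{nP}{\ell}\to\mathcal E\in(1,\infty).$$
Moreover, $K_{\rm a}/K$ converges in distribution to a *load* $\Lambda\in(0,\infty)$ with distribution function $F$. A pair $(\epsilon_{\rm MD},\epsilon_{\rm FA})$ is *achievable* if some sequence of codes satisfies $\limsup P_{\rm MD}\le\epsilon_{\rm MD}$ and $\limsup P_{\rm FA}\le\epsilon_{\rm FA}$.

Here $\ell$ is the payload net of the ordering information, $S$ is the nominal spectral efficiency, and $\mathcal E$ is the energy per nat. The payload may grow arbitrarily slowly or quickly with $K$. The *Shannon load* $\kappa$ is the positive solution of
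$$\kappa S=\ln(1+\kappa S\mathcal E).\tag{1}$$

Our achievability results do not give $K_{\rm a}$ to the receiver. Our converses hold even if the receiver knows it.

## III. Fundamental Limits

### A. An Area Theorem

Let $Y_i=Z+\sum_{l\le i}c(W_l)$ be the output when $i$ users are active.

**Theorem 1 (Area theorem).** Fix a codebook as in Definition 1, an integer $N$, and $1\le L\le M$. For $i\in[N]$, let $\mathcal L_i$ be any decoder that returns at most $L$ messages, and set $B_i=\mathbb 1\{W_i\in\mathcal L_i(Y_i)\}$.

(a) The area $A=\sum_{i=1}^N\mathbb P[B_i=1]$ satisfies
$$\sqrt{A\ln(M/L)}\le\sqrt{n\ln(1+AP)}+\sqrt N.\tag{2}$$

(b) In the massive regime, suppose that $N=O(K)$ and $\ln(M/L)/\ell\to1$. Then, for every $\delta>0$,
$$\mathbb P\Big[\sum_{i=1}^NB_i\ge(\kappa+\delta)K\Big]\to0.$$

*Proof:* See Appendix A.

The logarithm on the right of (2) contains the power of $A$ users, although up to $N$ users transmit. The name of the theorem is borrowed from the area theorem for extrinsic information curves [12].

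**Corollary 1 (Finite-blocklength converse).** Fix $N<L\le M$. Let $A^*$ be the largest $A\in[0,N]$ that satisfies (2), and let $G(x)=\mathbb P[1\le K_{\rm a}\le\min\{x,N\}]$. Every code satisfies
$$P_{\rm MD}+\frac{L}{L-N}P_{\rm FA}\ge G(N)-\widehat G(A^*)-\frac NM .$$

*Proof:* See Appendix B.

### B. The MD–FA Region

For $a\in[0,\infty]$, let $F_a(x)=F(\min\{x,a\})$ and
$$z_a=\big(F(a)-\widehat{F_a}(\kappa),\;1-F(a)\big).$$

**Theorem 2 (MD–FA region).** A pair is achievable if and only if it dominates, coordinatewise, a point of the closed convex hull of $\{z_a:a\in[0,\infty]\}$. In particular,
$$\min(\epsilon_{\rm MD}+\epsilon_{\rm FA})=1-\widehat F(\kappa),\tag{3}$$
and the minimum is attained with $\epsilon_{\rm FA}=0$.

*Proof:* See Appendix C.

We note four consequences.

i) The minimum energy per nat for $\epsilon_{\rm MD}+\epsilon_{\rm FA}\le\epsilon$, with $\epsilon\in(0,1)$, is
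$$\mathcal E^*=\frac{e^{S\kappa_\epsilon}-1}{S\kappa_\epsilon},\qquad\kappa_\epsilon=\inf\{x>0:\widehat F(x)\ge1-\epsilon\}.\tag{4}$$

ii) The optimal scheme divides the frame into slices dimensioned for different loads. The message selects the slice. Two slices suffice to approach each $z_a$, and the receiver outputs the whole codebook when the load exceeds $a$. With more slices, the scheme approaches any nonincreasing success curve $d(\lambda)\in[0,1]$ with $\int_0^\infty d(\lambda)\,d\lambda\le\kappa$.

iii) Slotted ALOHA with $m$ slots and $T$-packet reception has success probability $\mathbb P[\mathrm{Bin}(i-1,1/m)<T]$ with $i$ users. These probabilities sum to $mT$. If each slot operates at its $T$-user sum capacity, the scheme meets (2) to first order. Its losses come from the shape of its curve, not from the area.

iv) At a known load $\lambda$, the best success probability is $\min\{1,\kappa/\lambda\}$. Suppose that one code must attain a fraction $\rho$ of this value at every load up to $\lambda_{\max}\ge\kappa$. Integrating shows that the supremum of $\rho$ is $1/(1+\ln(\lambda_{\max}/\kappa))$.

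### C. Priority Classes Under an Average Power Constraint

We now drop the constraint on each codeword, so that unequal powers and superposition are available. There are $J$ classes, and class $j$ has its own codebook $c_j$ of size $M_j$. At load $\lambda$, the classes have independent $\mathrm{Pois}(\lambda K_j)$ numbers of active users. We assume that
$$K_j\to\infty,\qquad\ell_j=\ln(M_j/K_j)\to\infty,\qquad K_j\ell_j/n\to S_j\in(0,\infty).$$
The power of class $j$ at unit load is $P_j=K_j\,\mathbb E\|c_j(W)\|^2/n$, averaged over the message and over $U$.

Fix $0<\lambda_1\le\dots\le\lambda_J$. A sequence of codes is *admissible* if, for each $j$, the MD and FA probabilities of class $j$ vanish at every load $\lambda\in(0,\lambda_j]$. Classes that can no longer be decoded keep transmitting and interfere with the others.

**Theorem 3 (Orthogonal slicing is optimal).** The infimum of $\limsup\sum_jP_j$ over admissible sequences is
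$$P^*=\min_{b_j>0,\ \sum_jb_j=1}\ \sum_{j=1}^J\frac{b_j}{\lambda_j}\Big(e^{\lambda_jS_j/b_j}-1\Big).\tag{5}$$

*Proof:* See Appendix E.

The argument behind Theorem 1 hands the undecoded users to the receiver, so it ignores their interference. It does not give (5) when the $\lambda_j$ differ. To prove (5), one must show that overloaded users cannot confine their interference to a small part of the signal space, for example by aligning on a lattice. The following inequality does this.

**Theorem 4 (Entropy inequality for Lévy processes).** Let $(X_t)$ be a Lévy process in $\mathbb C^n$ with $\operatorname{tr}\operatorname{Cov}(X_t)=t\Pi<\infty$. Let $f(t)=I(X_t;X_t+Z)$. For every $p>0$, the function
$$\Phi(t)=\frac{f(t)-t\Pi/(1+tp)}{\tau(tp)}$$
is nondecreasing on $(0,\infty)$ and is at most $n$.

*Proof:* See Appendix D.

For $\Pi>0$, define the *effective bandwidth* $b(t)$ by $f(t)=b\ln(1+t\Pi/b)$. Then $b(t)=\sup_p\Phi(t)$, so the effective bandwidth never decreases as users are added. The inequality is sharp. If $X_t$ is a Brownian motion whose covariance is $tp$ times a projection of rank $b$, then $\Phi\equiv b$.

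## IV. Numerical Examples

We evaluate (4) at the parameters of [2]: $128$ bits, $n=19200$, and $K=300$. These give $\ell\approx83.0$ and $S\approx1.30$. The table lists $E_{\rm b}/N_0=\mathcal E^*\ell/128$ in dB for three loads of mean one. The entries are values of the limiting formula, not finite-blocklength bounds.

| Load $\Lambda$ | $\epsilon=0.1$ | $\epsilon=0.05$ | $\epsilon=0.01$ |
|---|---|---|---|
| Constant (Poisson activity) | 0.9 | 1.1 | 1.2 |
| Exponential (geometric activity) | 6.1 | 9.0 | 16.3 |
| $0.5$ with probability $0.9$, otherwise $5.5$ | −0.4 | 9.0 | 18.2 |

For the last load and $\epsilon=0.05$, the optimal code sends half of the messages to each of two slices. A single slice with an optimized access probability needs $19.2$ dB, about $10$ dB more.

## V. Discussion

### A. Knowledge of the Number of Users

In the massive regime, telling the receiver $K_{\rm a}$ does not change the region, because a pilot symbol of negligible energy reveals it. The fundamental cost of random activity arises at the transmitters, which must commit to one success curve. Theorem 2 gives that cost exactly. It does not quantify the finite-payload gaps observed in [2].

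### B. Open Cases

Theorem 3 requires the decodable users to be specified by their class. Under an average power constraint with no priorities, the decodable users may depend on the realized interference, and we do not know the exact limit. The layered problem of [9], with finitely many users and jointly encoded streams, is also not covered.

## VI. Conclusion

The success curve of a Gaussian unsourced code has, to first order, an area of at most the Shannon number of users, and every nonincreasing curve with that area can be approached. This determines the MD–FA region for every load distribution. With priority classes and an average power constraint, orthogonal slices remain optimal, because the effective bandwidth of a Poisson population cannot shrink as its load grows.

## Appendix A: Proof of Theorem 1

Fix the value of $U$. Let $\mathcal G$ be an event determined by $(W_1,\dots,W_N,Z)$, with probability $\rho>0$, and let $\mathbb Q=\mathbb P[\,\cdot\mid\mathcal G]$. Put
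$$A=\mathbb E_{\mathbb Q}\sum_iB_i,\qquad\zeta=\frac1n\mathbb E_{\mathbb Q}\|Z\|^2,\qquad V=Z+\sum_iB_i\,c(W_i).$$

### A. Counting

Fix a pattern $e\in\{0,1\}^N$ of weight $|e|$ and a vector $v$. At most $M^{N-|e|}L^{|e|}$ message tuples are compatible with $B=e$ and $V=v$.

To see this, first choose the messages with $e_i=0$. Together with $v$, they determine $Y_N$. Then proceed from $i=N$ down to $i=1$. If $e_i=1$, the message $W_i$ lies in $\mathcal L_i(Y_i)$, which leaves at most $L$ choices. In either case, $Y_{i-1}=Y_i-c(W_i)$ is then determined.

For a probability density $q$ on $\mathbb C^n$, define the following function of the messages $w$ and the noise $z$:
$$\psi(w,z)=2^{-N}M^{|B|-N}L^{-|B|}\,q(V).$$
Split according to the pattern and translate the variable $z$ to $v$. The count above gives $\sum_w\int\psi\,dz\le1$.

The density of $(W,Z)$ is $\varphi=M^{-N}\pi^{-n}e^{-\|z\|^2}$. Jensen's inequality gives $\mathbb E_{\mathbb Q}\ln(\psi/\varphi)\le\ln(1/\rho)$.

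Use coordinates that diagonalize $\Sigma=M^{-1}\sum_wc(w)c(w)^{\mathsf H}$, and let $v_j^2=\mathbb E_{\mathbb Q}|V_j|^2$. Take $q=\prod_j\mathcal{CN}(0,v_j^2)$. By the concavity of the logarithm,
$$A\ln\frac ML\le2n\ln\Big(\frac1n\sum_jv_j\Big)+n(1-\zeta)+N\ln2+\ln\frac1\rho.\tag{6}$$

### B. Energy of the Decoded Users

The selected codewords may add coherently. We show that the coherent part contributes little to (6).

Let $\mathcal F_i=\sigma(Z,W_1,\dots,W_i)$ and $\Delta_i=\mathbb E_{\mathbb Q}[B_ic(W_i)\mid\mathcal F_{i-1}]$. Write $V=V^0+\sum_i\Delta_i$. The orthogonality of martingale differences gives
$$\mathbb E_{\mathbb Q}\|V^0\|^2\le n(\zeta+AP).$$

Let $h_i=\mathbb P[\mathcal G\mid\mathcal F_i]$. Then $\Delta_i=\mathbb E[B_ic(W_i)h_i\mid\mathcal F_{i-1}]/h_{i-1}$. By Cauchy–Schwarz, for every $x\in\mathbb C^n$,
$$|x^{\mathsf H}\Delta_i|^2\le t_i\,x^{\mathsf H}\Sigma x,\qquad t_i=\frac{\mathbb E[B_ih_i^2\mid\mathcal F_{i-1}]}{h_{i-1}^2}.$$
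Hence $\Delta_i=\Sigma^{1/2}u_i$ with $\|u_i\|^2\le t_i$.

Set $T=\sum_i\mathbb E_{\mathbb Q}t_i$. If $\rho=1$, then $T=A$. In general $T\le N/\rho$, because
$$\mathbb E_{\mathbb Q}t_i=\frac1\rho\,\mathbb E\Big[\frac{B_ih_i^2}{h_{i-1}};\,h_{i-1}>0\Big]\le\frac1\rho.$$

We have $\mathbb E_{\mathbb Q}\|\sum_iu_i\|^2\le NT$ and $\operatorname{tr}\Sigma\le nP$. Apply Minkowski's inequality in each coordinate and then Cauchy–Schwarz over the coordinates. This gives
$$\frac1n\sum_jv_j\le\sqrt{\zeta+AP}+\sqrt{NTP/n}.\tag{7}$$

### C. Conclusion of the Proof

For (a), take $\rho=1$, so that $\zeta=1$ and $T=A$. Combine (6) and (7) with $x/(1+x)\le\ln(1+x)\le x$ to obtain
$$A\ln\frac ML\le n\ln(1+AP)+2\sqrt{Nn\ln(1+AP)}+N.$$
The right side is concave in $A$, so the bound survives averaging over $U$. This is (2).

For (b), suppose that $\mathcal G=\{\sum_iB_i\ge(\kappa+\delta)K\}$ has probability bounded away from zero along a subsequence. The same then holds for suitable fixed values of $U$. We have $|\zeta-1|\le(n\rho)^{-1/2}\to0$ and $NTP/n=O(K/n)\to0$.

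Divide (6) by $n$. Every limit point $x$ of $A/K$ satisfies $xS\le\ln(1+xS\mathcal E)$, so $x\le\kappa$. This contradicts $A\ge(\kappa+\delta)K$. ∎

## Appendix B: Proof of Corollary 1

Let $g_k$ be the decoder used when $K_{\rm a}=k$. Let $g_k'$ equal $g_k$ when the list has at most $L$ messages, and be empty otherwise. Define
$$D_k=\frac1k\sum_{i\le k}\mathbb 1\{W_i\in g_k'(Y_k)\},\qquad r_k=1-\frac{|\widetilde{\mathcal W}|}{k}.$$
Note that $\mathbb Er_k\le k/M$. For $1\le k\le N$, every frame satisfies
$$\text{FA fraction}\ge1-\frac NL\quad\text{or}\quad\text{MD fraction}\ge1-D_k-r_k.\tag{8}$$
The first alternative holds if the list has more than $L$ messages, and the second holds otherwise. Therefore
$$P_{\rm MD}+\frac L{L-N}P_{\rm FA}\ge\sum_{k=1}^N\mathbb P[K_{\rm a}=k]\,(1-\mathbb ED_k)-\frac NM.$$

Given $Y_i$, a receiver can add $k-i$ simulated users and apply $g'_k$. Include the simulated messages in $U$. Theorem 1(a) then applies to the success probabilities $d_i=\max_{i\le k\le N}\mathbb ED_k$, and gives $\sum_id_i\le A^*$.

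Let $\Theta\in\{0,\dots,N\}$ satisfy $\mathbb P[\Theta\ge i]=d_i$. Then $\mathbb E\Theta\le A^*$, and
$$\sum_k\mathbb P[K_{\rm a}=k]\,d_k=\mathbb EG(\Theta)\le\widehat G(A^*).\qquad∎$$

## Appendix C: Proof of Theorem 2

### A. A Code for One Slice

The following lemma is a version of the random-coding argument of [1] that allows repeated messages.

**Lemma 1.** Suppose that $xS<b\ln(1+xS\mathcal E'/b)$. There are codes for $M$ messages, with length $\lfloor bn\rfloor$ and energy at most $\mathcal E'\ell$, that have the following properties uniformly over the transmitted messages.

- The receiver finds the number $k$ of users with probability tending to one.
- If $k\le xK$, it commits $o_{\mathbb P}(K)$ MDs and $o_{\mathbb P}(K)$ FAs.

*Proof:* The first symbol of every codeword is $\ell^{1/4}$. Rounding the corresponding output recovers $k$ with probability tending to one.

The other $n'=\lfloor bn\rfloor-1$ symbols are i.i.d. $\mathcal{CN}(0,P')$. Here $P'=\mathcal E''\ell/n'$, and $\mathcal E''<\mathcal E'$ still satisfies the hypothesis. A user whose codeword violates the energy constraint sends only the pilot. For $k\le xK$, the probability that any user does so vanishes.

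Let $\xi=\ell^{-1/4}$. The decoder outputs the support of any multiset of $k$ messages whose codeword sum is within squared distance $n'(1+\xi)$ of the output. The true multiset, with multiplicity vector $m$, qualifies with probability tending to one.

Split a candidate into a part $m'$ on the transmitted messages and a part $m''$ on the other messages. There are at most $4^k$ choices of $m'$. Let $s=\|m-m'\|_1$, and let $R$ be the output minus the codeword sum of $m'$. The entries of $R$ are i.i.d. Gaussian with variance at least $1+sP'$. Outside an event of probability at most $4^ke^{-n'\xi^2/2}\to0$, every $m'$ therefore satisfies
$$\|R\|^2\ge n'(1-\xi)(1+sP').$$

Condition on the transmitted codewords and the noise. The codeword sum of $m''$ is Gaussian, with some variance $v\ge0$ per entry. By the Chernoff bound, the candidate qualifies with probability at most
$$e^{n'(1+\xi)}(1+v)^{-n'}e^{-\|R\|^2/(1+v)}\le\Big(\frac{e^\xi}{(1-\xi)(1+sP')}\Big)^{n'}.$$
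The last step uses $\ln y+\sigma/y\ge1+\ln\sigma$ for $y,\sigma>0$.

The part $m''$ has size at most $u=\min\{s,k\}$, so there are at most $\binom{M+u}{u}$ choices for it. Fix $\delta>0$. The probability that some candidate with $u\ge\delta K$ qualifies is at most
$$\max_{\delta K\le u\le xK}\exp\big(u\ell-n'\ln(1+uP')+o(n)\big).$$
This vanishes, by the hypothesis and the concavity of the logarithm. Finally, the numbers of MDs and of FAs are each at most $u$. ∎

### B. Achievability

Let $\Theta$ take finitely many values $\lambda_j>0$ with probabilities $q_j>0$, and assume that $\mathbb E\Theta<\kappa$. Choose $x_j$ and $b_j$ with $q_j\lambda_j<x_j<b_j\kappa$ and $\sum_jb_j<1$.

Assign a fraction $q_j$ of the messages to a slice of $\lfloor b_jn\rfloor$ channel uses. Use Lemma 1 in each slice, with $\mathcal E'$ slightly below $\mathcal E$. Its hypothesis follows from (1) and $x_j<b_j\kappa$.

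The receiver learns the number of users in every slice. Let $a'>a$ be a continuity point of $F$, with $a'=\infty$ if $a=\infty$. If the total count exceeds $a'K$, the receiver outputs $[M]$. Otherwise it decodes the slices whose counts are at most $x_jK$.

Realize $K_{\rm a}/K\to\Lambda$ almost surely. Slice $j$ contains $q_j\Lambda K+o_{\mathbb P}(K)$ users. With probability tending to one, it is thus decodable whenever $\Lambda\le\lambda_j$.

When $\Lambda<a'$, the MD fraction is therefore at most $1-d(\Lambda)+o_{\mathbb P}(1)$, where $d(\lambda)=\mathbb P[\Theta\ge\lambda]$. The FA fraction vanishes in this case, because each decoded slice contributes a number of correct messages proportional to $K$. Consequently,
$$\limsup P_{\rm MD}\le F(a')-\mathbb EF_a(\Theta),\qquad\limsup P_{\rm FA}\le1-F(a).$$

The supremum of $\mathbb EF_a(\Theta)$ over such $\Theta$ is $\widehat{F_a}(\kappa)$. Indeed, the concave majorant is continuous at $\kappa>0$ and is approached by two-point laws, and an atom at zero can be moved slightly to the right. Now let $a'\downarrow a$.

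The achievable set is closed, by a diagonal argument, and convex, by time sharing through $U$. It therefore contains the claimed region.

### C. Converse

For $\beta\ge0$, let $\Psi(\beta)=\inf_a\langle(1,\beta),z_a\rangle$. By the separating hyperplane theorem, it suffices to prove that
$$\liminf(P_{\rm MD}+\beta P_{\rm FA})\ge\Psi(\beta).$$
For $\beta\ge1$ we have $\Psi(\beta)=1-\widehat F(\kappa)$, so we may assume $\beta\le1$. For each $K$, fix a value of $U$ whose cost is at most the average.

**Discretization.** Take $\delta\in(0,1)$ such that no multiple of $\delta$ is an atom of $\Lambda$, and take an integer $H$. Set $I_j=((j-1)\delta,j\delta]$, $N=\lfloor H\delta K\rfloor$, and $L=N/\delta$. Define $g_k'$ and $D_k$ as in Appendix B.

For $2\le j\le H$, let $k_j$ minimize $\mathbb E\min\{1-D_k,\beta\}$ over the integers $k$ with $k/K\in I_j$. By (8),
$$P_{\rm MD}+\beta P_{\rm FA}\ge\mathbb E\sum_{j=2}^H\mathbb P[\Lambda\in I_j]\min\{1-D_{k_j},\beta\}-\delta-o(1).\tag{9}$$

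**The area of a realization.** Put $d_j=\max_{j'\ge j}D_{k_{j'}}$. Call user $i$ *served* if $W_i\in g'_{k_j}(Y_{k_j})$ for some $j$ with $k_j\ge i$.

Within each frame, the success indicators are exchangeable. For $j'\ge j$, the number of users with $i/K\in I_{j-1}$ that succeed in frame $k_{j'}$ is thus conditionally hypergeometric. It equals $\delta KD_{k_{j'}}+o_{\mathbb P}(K)$. Hence at least $K\delta\sum_{j\ge2}d_j-o_{\mathbb P}(K)$ users are served.

Let $\mathcal L_i(y)$ contain every $w$ for which some $k_j\ge i$ satisfies
$$\mathbb P\Big[w\in g'_{k_j}\Big(y+\sum_{l=i+1}^{k_j}c(W_l)\Big)\Big]\ge\frac1\ell.$$
This list has at most $HL\ell$ elements. The later messages are independent of $(W_i,Y_i)$. So the probability that user $i$ is served while $W_i\notin\mathcal L_i(Y_i)$ is at most $H/\ell\to0$.

Theorem 1(b) now shows that, with probability tending to one,
$$\delta\sum_{j\ge2}d_j\le\kappa+\delta.\tag{10}$$

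**Optimization.** Fix a realization that satisfies (10). Let $d(\lambda)$ equal $1$ on $I_1$, equal $d_j$ on $I_j$ for $2\le j\le H$, and equal $0$ beyond $H\delta$. Then $d(\lambda)=\mathbb P[\Theta\ge\lambda]$ for some $\Theta$ with $\mathbb E\Theta\le\kappa+2\delta$.

The set $\{d\ge1-\beta\}$ is an interval with endpoints $0$ and some $a\in(0,\infty]$. It contains $a$ if $a$ is finite. Averaging over $\Lambda$ and $\Theta$ only,
$$\mathbb E\min\{1-d(\Lambda),\beta\}=\beta(1-F(a))+F(a)-\mathbb EF_a(\Theta)\ge\Psi(\beta)-\frac{2\delta}\kappa.$$
Here we used $\widehat{F_a}(\kappa+2\delta)\le\widehat{F_a}(\kappa)+2\delta/\kappa$, which follows from concavity.

The sum in (9) is therefore at least $\Psi(\beta)-2\delta/\kappa-\mathbb P[\Lambda>H\delta]$. Let $K\to\infty$, then $H\to\infty$, and then $\delta\to0$. ∎

## Appendix D: Proof of Theorem 4

Center the process and assume $\Pi>0$. Put
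$$\mathcal I(t,s)=I(X_t;\sqrt sX_t+Z),\qquad m(t,s)=\mathbb E\big\|X_t-\mathbb E[X_t\mid\sqrt sX_t+Z]\big\|^2.$$
We use two published results.

- *The I-MMSE relation* [13]: $\mathcal I(t,s)=\int_0^sm(t,u)\,du$.
- *Monotonicity of entropy* [14], [15] (see [16, Sec. 2.2.2] for vectors): if the $\xi_i$ are i.i.d. random vectors with a density and finite variance, then $h\big(k^{-1/2}\sum_{i\le k}\xi_i\big)$ is nondecreasing in $k$.

The increment $f(t+\epsilon)-f(t)$ equals $I(X_{t+\epsilon}-X_t;X_{t+\epsilon}+Z)$. It lies in $[0,\epsilon\Pi]$, and it is nonincreasing in $t$ by data processing. So $f$ is Lipschitz and concave.

### A. Two Bounds on the Effect of Added Load

Let $r=k'/k>1$ be rational. Let the $\xi_i$ be i.i.d. copies of $\sqrt sX_{t/k}+Z/\sqrt{k'}$. Comparing $k'$ summands with $k$ summands gives
$$\mathcal I(rt,s)\ge\mathcal I(t,rs).\tag{11}$$

The second bound is a projection argument, in the spirit of [17]. Write $X=X_{rt}$, $X'=X_{rt}-X_t$, and $Y=\sqrt sX+Z$. Let
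$$\Delta=\mathbb E[X\mid Y,X']-\mathbb E[X\mid Y].$$
Revealing $X'$ reduces the estimation error to $m(t,s)$, so $\mathbb E\|\Delta\|^2=m(rt,s)-m(t,s)$.

The increments of the process are exchangeable, so $\mathbb E[X'\mid X]=(1-1/r)X$. Hence
$$\mathbb E\langle X',\Delta\rangle=\mathbb E\langle X',X-\mathbb E[X\mid Y]\rangle=(1-1/r)\,m(rt,s).$$
Now use $\mathbb E\|X'\|^2=(r-1)t\Pi$, Cauchy–Schwarz, and $m(rt,s)\ge m(t,s)$. This gives
$$m(rt,s)-m(t,s)\ge\frac{r-1}{r^2t\Pi}\,m(t,s)^2.\tag{12}$$

Fix a point $t$ at which $f$ is differentiable, and abbreviate $m(s)=m(t,s)$. For $s\in[0,1]$, use (11) on $[0,s]$ and (12) on $[s,1]$:
$$f(rt)-f(t)\ge\int_s^{rs}m(u)\,du+\frac{r-1}{r^2t\Pi}\int_s^1m(u)^2\,du.$$
Divide by $r-1$ and let $r\downarrow1$. For $s=0$ and for almost every $s\in(0,1]$,
$$tf'(t)\ge s\,m(s)+\frac1{t\Pi}\int_s^1m(u)^2\,du.\tag{13}$$

### B. Combining the Bounds

Define
$$\alpha(x)=\frac{(1+x)^2}{x^2}\tau(x),\qquad\alpha(0)=\frac12.$$
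Since $\tau'(x)=x/(1+x)^2$, we have
$$x\alpha'(x)+\frac{2\alpha(x)}{1+x}=1.\tag{14}$$
Comparing derivatives shows that $\tau(x)\le x^2/(2(1+x))$. By (14), $\alpha$ is therefore nondecreasing.

Let $x=tp$. Integrate (13) against the positive measure on $[0,1]$ whose distribution function is $s\mapsto\alpha(sx)$. This measure has an atom of mass $1/2$ at zero. We obtain
$$\alpha(x)\,tf'(t)\ge\int_0^1\Big[sx\,\alpha'(sx)\,m(s)+\alpha(sx)\frac{m(s)^2}{t\Pi}\Big]ds.$$
Insert the tangent bound
$$\frac{m^2}{t\Pi}\ge\frac{2m}{1+sx}-\frac{t\Pi}{(1+sx)^2}.$$
By (14), the total coefficient of $m(s)$ is one. Since $\int_0^1m=f(t)$,
$$\alpha(x)\,tf'(t)\ge f(t)-\gamma(x)\,t\Pi,\tag{15}$$
where
$$\gamma(x)=\int_0^1\frac{\tau(sx)}{(sx)^2}\,ds=\frac1{1+x}-\frac{\tau(x)}{x^2}.$$

Direct differentiation, using $x\tau'(x)=\tau(x)/\alpha(x)$, gives
$$t\Phi'(t)=\frac{\alpha(x)\,tf'(t)+\gamma(x)\,t\Pi-f(t)}{\alpha(x)\,\tau(x)}.$$
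By (15), this is nonnegative almost everywhere. Since $\Phi$ is locally Lipschitz, it is nondecreasing.

Finally, the Gaussian maximum-entropy bound and the concavity of the logarithm give
$$f(t)\le n\ln\Big(1+\frac{t\Pi}n\Big)\le n\tau(x)+\frac{t\Pi}{1+x}.$$
Hence $\Phi\le n$. ∎

## Appendix E: Proof of Theorem 3

### A. Achievability

Give class $j$ its own slice and apply Lemma 1 with the parameters $(K_j,\ell_j,S_j)$. Take $x$ slightly above $\lambda_j$. The hypothesis of the lemma can then be met with $S_j\mathcal E'$ arbitrarily close to the $j$th summand of (5). Since $\limsup P_j\le S_j\mathcal E'$, the value $P^*$ is approached.

### B. Converse

Let $(b_j)$ minimize (5). Put
$$p_j=e^{\lambda_jS_j/b_j}-1,\qquad\phi(p)=(1+p)\tau(p).$$
The first-order conditions read $\phi(p_j)=\theta\lambda_j$ for some $\theta>0$. The function $\phi$ is increasing and convex, with $\phi(0)=0$. Therefore
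$$p_j\text{ is nondecreasing in }j,\qquad p_j/\lambda_j\text{ is nonincreasing in }j.\tag{16}$$

Condition on $U$. The inequalities below are linear and will be averaged over $U$.

For a finitely supported measure $\mu$ on $\mathbb C^n$, let $X_\mu$ be compound Poisson with intensity $\mu$. Define
$$f(\mu)=I(X_\mu;X_\mu+Z),\qquad\Phi_p(\mu)=\frac{f(\mu)-(1+p)^{-1}\int\|c\|^2\,d\mu(c)}{\tau(p)}.$$
Theorem 4 states that
$$\Phi_p(\mu)\le\Phi_{rp}(r\mu)\le n\qquad\text{for }r\ge1.\tag{17}$$

Let $\nu_j$ place mass $K_j/M_j$ on each codeword of class $j$. We build auxiliary populations in which the lower classes are only partly present:
$$\mu_j=\sum_{i\le j}\frac{p_j\lambda_i}{p_i}\,\nu_i=\mu_j'+\lambda_j\nu_j.$$
Here $\mu_1'=0$, and $\mu'_j=(p_j/p_{j-1})\mu_{j-1}$ for $j\ge2$.

By (16), every coefficient in $\mu_j$ is at most $\lambda_j$. The true output $Y$ at load $\lambda_j$ is thus $X_{\mu_j}+Z$ plus independent interference. Let $\mathsf N$ be the vector of message counts of class $j$. Data processing gives
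$$f(\mu_j)-f(\mu'_j)=I(\mathsf N;X_{\mu_j}+Z)\ge I(\mathsf N;Y).\tag{18}$$

To bound $I(\mathsf N;Y)$, replace the decoded list of class $j$ by the empty list whenever its size exceeds $4\lambda_jK_j$. Let $\Gamma$ be the number of transmitted messages in the modified list. The number of distinct transmitted messages is $\lambda_jK_j+o_{\mathbb P}(K_j)$, and the MD and FA probabilities vanish. Hence $\mathbb E\Gamma\ge(1-o(1))\lambda_jK_j$.

If $\mathsf N$ is resampled independently of $Y$, each message is present independently with probability at most $\lambda_je^{-\ell_j}$. In that case,
$$\mathbb E\,e^{\ell_j\Gamma}\le(1+\lambda_j)^{4\lambda_jK_j}.$$
The Donsker–Varadhan inequality then gives
$$I(\mathsf N;Y\mid U)\ge\ell_j\,\mathbb E\Gamma-O(K_j)\ge n\lambda_jS_j-o(n).\tag{19}$$

Combine (16)–(19) and average over $U$. With the convention that the term for $\mu_0$ is zero,
$$\mathbb E\Phi_{p_j}(\mu_j)\ge\mathbb E\Phi_{p_{j-1}}(\mu_{j-1})+n\lambda_j\frac{S_j-P_j/(1+p_j)}{\tau(p_j)}-o(n).$$
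Sum over $j$, and use $\Phi_{p_J}(\mu_J)\le n$ and $\phi(p_j)=\theta\lambda_j$:
$$\sum_j\frac{\lambda_jS_j}{\tau(p_j)}-\frac1\theta\sum_jP_j\le1+o(1).$$

Since $\lambda_jS_j=b_j\tau(p_j)+b_jp_j/(1+p_j)$, the first sum equals
$$\sum_jb_j+\frac1\theta\sum_j\frac{b_jp_j}{\lambda_j}=1+\frac{P^*}\theta.$$
Hence $\liminf\sum_jP_j\ge P^*$. ∎
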